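\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\S}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness of the giant component for monochromatic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the monochromatic random wave $f$ on $\R^d$, in every dimension $d\geq3$. For all but countably many levels $\ell$, we prove that the largest component of $\{f\geq\ell\}$ in a large cube obeys a law of large numbers, that the second largest has negligible volume, and that $\{f=\ell\}$ has at most one giant component. For these levels we also prove that the unbounded component of $\{f\geq\ell\}$ is unique when $\ell<0$, and unique within each nodal domain when $\ell>0$. We do not know whether $\ell=0$ is exceptional. The field has no finite energy property and no integrable Cameron--Martin shift. We merge components using evanescent waves and slow modulations of the field itself.
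\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\geq 3$ and let $f$ be the \emph{monochromatic random wave}, the centered smooth Gaussian field on $\R^d$ with
$$\E[f(x)f(y)]=\kappa(x-y),\qquad \kappa(x)\coloneqq\int_{\S^{d-1}}e^{ix\cdot\omega}\,d\sigma(\omega),$$
where $\sigma$ is the uniform probability measure. It solves $\Delta f+f=0$ and describes the local behaviour of random Laplace eigenfunctions at high energy. We are interested in the large components of the excursion sets $\{f\geq\ell\}$ and of the level sets $\{f=\ell\}$.

In the plane, Muirhead, Rivera \& Vanneuville \cite{MRV} proved that the excursion sets have their percolation transition at $\ell=0$. Muirhead \& Wigman \cite{MW} obtained existence, uniqueness and volume concentration of the giant component for random spherical harmonics on $\S^2$. In higher dimensions, Sarnak conjectured that the level sets close to zero percolate (see \cite[Section 1.2]{DRRV}). Duminil-Copin, Rivera, Rodriguez \& Vanneuville \cite{DRRV} proved the analogous statement for the Bargmann--Fock field, and Rivera \cite{Riv} proved the conjecture for large $d$.

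Severo \cite{Sev} proved uniqueness of the unbounded component, at every level, for fields whose spectral density is bounded below near the origin. He left the monochromatic wave open. His argument merges components by adding a positive, rapidly decaying element of the Cameron--Martin space. For the monochromatic wave, every non-zero element of this space solves the Helmholtz equation. It therefore changes sign and, by Rellich's theorem, is not even square integrable. A shift that connects two components may thus cut both of them off from infinity.

Our main result is a uniqueness theorem for components of macroscopic size. Let $\Lambda_R\coloneqq(-R/2,R/2)^d$, let $V_1(\ell,R)\geq V_2(\ell,R)\geq\cdots$ be the volumes of the components of $\{f\geq\ell\}\cap\Lambda_R$, and let
$$\theta(\ell)\coloneqq\P\big[0\text{ lies in an unbounded component of }\{f>\ell\}\big].$$

\begin{theorem}\label{thm:giant}
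There is a non-increasing function $\vartheta:\R\to[0,1]$ such that, at every continuity point $\ell$ of $\vartheta$,
$$R^{-d}V_1(\ell,R)\to\vartheta(\ell)\quad\text{and}\quad R^{-d}V_2(\ell,R)\to0\qquad\text{in probability as }R\to\infty.$$
If moreover $\ell<0$, then $\vartheta(\ell)=\theta(\ell)>0$.
\end{theorem}

\begin{corollary}\label{cor:level}
Suppose that $\vartheta$ is continuous at $\ell$ and at $-\ell$, and let $\delta>0$. With probability tending to one as $R\to\infty$, at most one component of $\{f=\ell\}\cap\Lambda_R$ meets more than $\delta R^d$ of the cubes $z+[0,1]^d$, $z\in\Z^d$.
\end{corollary}

These results rest on a theorem in infinite volume, which holds at all levels. A \emph{directed ray} is a continuous path $\gamma:[0,\infty)\to\R^d$ that tends to infinity and stays in $[-A,\infty)^d$ for some $A$.

\begin{theorem}\label{thm:merge}
Almost surely, the following holds for all $\ell'<\ell$. Two unbounded components of $\{f\geq\ell\}$ lie in the same component of $\{f>\ell'\}$ in each of these cases:
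\begin{enumerate}[(i)]
\item $\ell'<0$;
\item $\ell>0$ and they lie in the same component of $\{f>0\}$;
\item each of them contains a directed ray.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unbounded}
Let $\ell$ be a continuity point of $\theta$. If $\ell<0$, then almost surely $\{f\geq\ell\}$ has exactly one unbounded component. If $\ell>0$, then almost surely each component of $\{f>0\}$ contains at most one unbounded component of $\{f\geq\ell\}$.
\end{corollary}

\begin{remark}
We fall short of a complete answer to the question in \cite{Sev} in two ways. First, although $\theta$ and $\vartheta$ have at most countably many discontinuities, we cannot exclude one at a prescribed level such as $0$. At the nodal level, Theorem~\ref{thm:giant} gives only that, for each $\eps>0$, with high probability all giant components of $\{f\geq\eps\}\cap\Lambda_R$ lie in a single nodal domain of the cube. Second, for $\ell>0$ we do not exclude further unbounded components that break into pieces of volume $o(R^d)$ when restricted to $\Lambda_R$. We also do not address whether $\vartheta(\ell)>0$ for some $\ell>0$.
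\end{remark}

The proofs have three steps. The first is a gluing criterion (Proposition~\ref{prop:glue}): if some Cameron--Martin shift joins two components while keeping open one route to infinity in each, then they are already joined at every lower level. It is inspired by the counting arguments of \cite{AKN,BK} and the shift argument of \cite{Sev}, but needs no rate of decay for the shift.

The second step is to find such shifts. For (i) and (ii), we show that multiplying $f$ by a cutoff that varies on a logarithmic scale is, up to a uniformly small error, a Cameron--Martin shift. This cannot create a connection at a positive level between different nodal domains. For (iii) we therefore use evanescent waves, which grow abruptly in one direction and can be approximated by shifts uniformly on an orthant. A related use of complex exponentials in an orthant appears in scattering theory \cite{BPS}.

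The third step shows that giant components contain directed rays. A renormalisation usually takes local uniqueness as its input, and here that is what we want to prove. Instead, we show that the ordered sequence of giant volumes concentrates, and use a gap in this sequence to follow several giants at once from one box to the next.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for the open Euclidean ball, $B_r\coloneqq B_r(0)$, and $\|g\|_D\coloneqq\sup_D|g|$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$. Since $d\geq3$, we have $|\kappa(x)|\leq C/|x|$.

The vector $(f(0),\nabla f(0))$ is non-degenerate, so any fixed $\ell$ is almost surely a regular value of $f$. The components of $\{f\geq\ell\}$, in $\R^d$ or in an open cube, are then the relative closures of those of $\{f>\ell\}$ and have the same volumes. By the Kac--Rice formula (see the proof of \cite[Lemma 2.1]{Sev}),
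\begin{equation}\label{eq:KR}
\E\big[\#\{\text{critical points of }f|_{\partial B_L}\}\big]\leq CL^{d-1},\qquad L\geq1.
\end{equation}

The Cameron--Martin space of $f$ is
$$H=\Big\{x\mapsto\operatorname{Re}\int_{\S^{d-1}}e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega):~g\in L^2(\sigma)\Big\}.$$
It is translation invariant and separable for the uniform norm, and its elements tend to $0$ at infinity. For $h\in H$, the laws of $f$ and $f+h$ have the same null sets \cite{Jan}. The next two lemmas provide our shifts.

\begin{lemma}\label{lem:evanescent}
Let $u\coloneqq d^{-1/2}(1,\dots,1)$, let $v\perp u$ be a unit vector, and let $\lambda,A>0$ and $x_0\in\R^d$. The function
$$w(x)\coloneqq e^{-\lambda u\cdot(x-x_0)}\cos\big(\sqrt{1+\lambda^2}\,v\cdot(x-x_0)\big)$$
is a uniform limit on $[-A,\infty)^d$ of elements of $H$.
\end{lemma}

\begin{proof}
After translating and increasing $A$, we may assume $x_0=0$. On $O\coloneqq[-A,\infty)^d$, the function $w$ tends to $0$ at infinity. By the Hahn--Banach theorem, it suffices to show that $\int w\,d\mu=0$ for every finite signed measure $\mu$ on $O$ that annihilates $H$. Such a measure satisfies $\int e^{ix\cdot\omega}d\mu(x)=0$ for all $\omega\in\S^{d-1}$.

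For $\zeta=s+it$ put $\omega(\zeta)\coloneqq v\cos\zeta+u\sin\zeta$, so that
$$\operatorname{Im}\omega(\zeta)=(u\cos s-v\sin s)\sinh t.$$
There is $s_0>0$ such that this vector has non-negative coordinates whenever $|s|<s_0$ and $t\geq0$. Hence $G(\zeta)\coloneqq\int_O e^{ix\cdot\omega(\zeta)}d\mu(x)$ is continuous on this half-strip and holomorphic in its interior. It vanishes for $t=0$, so it vanishes identically by Schwarz reflection. For $\sinh t=\lambda$ we get $\int w\,d\mu=\operatorname{Re}G(it)=0$.
\end{proof}

\begin{lemma}\label{lem:modulation}
There are continuous functions $\phi_n:\R^d\to[0,1]$, equal to $1$ on $B_n$, and random elements $h_n\in H$ such that $\|h_n-\phi_nf\|_{\R^d}\to0$ almost surely.
\end{lemma}

\begin{proof}
Decomposing $L^2(\sigma)$ into spherical harmonics gives $f=\sum_{l\geq0}f_l$, where the $f_l$ are independent and each takes values in a finite dimensional subspace of $H$. For $|x|=r$, the variance $p_l(r)$ of $f_l(x)$ is the squared norm of the degree $l$ part of $\omega\mapsto e^{ix\cdot\omega}$. This function has modulus $1$ and spherical gradient at most $r$. Hence $\sum_lp_l(r)=1$ and $\sum_l l(l+d-2)p_l(r)\leq r^2$, so
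\begin{equation}\label{eq:high}
\sum_l(l+1)^2p_l(r)\leq2r^2+2.
\end{equation}
Explicitly, $p_l(r)=c_dN_l\,r^{2-d}J_{l+d/2-1}(r)^2$, where $N_l\leq C(l+1)^{d-2}$ is the dimension of the space of harmonics of degree $l$. We have $|J_\nu(r)|\leq Cr^{-1/2}$ for $1/2\leq\nu\leq r/2$ \cite[Section 13.74]{Wat}. Therefore
\begin{equation}\label{eq:low}
\sum_{l+1\leq r/t}p_l(r)\leq Ct^{1-d}\leq Ct^{-2}
\end{equation}
for $t\geq d$, and then trivially for all $t\geq1$. Together, \eqref{eq:high} and \eqref{eq:low} give
\begin{equation}\label{eq:log}
\sum_l p_l(r)\log^2\frac{l+1}{r}\leq C,\qquad r\geq1.
\end{equation}

For $n\geq2$, let $a_n(s)$ equal $1$ on $[0,n]$, $2-\log s/\log n$ on $[n,n^2]$, and $0$ on $[n^2,\infty)$. Set $\phi_n(x)\coloneqq a_n(|x|)$, $h_n\coloneqq\sum_la_n(l+1)f_l\in H$ and $e_n\coloneqq h_n-\phi_nf$. Then
$$\E[e_n(x)^2]=\sum_l\big(a_n(l+1)-a_n(|x|)\big)^2p_l(|x|)\leq\frac{C}{\log^2(n+|x|)}.$$
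The inequality follows from \eqref{eq:high} for $|x|\leq1$, from \eqref{eq:log} for $1\leq|x|\leq n^4$, and from \eqref{eq:low} with $t=|x|^{1/2}$ for $|x|\geq n^4$.

Since $0\leq a_n\leq1$ and $\phi_n$ is $1$-Lipschitz, we also have $\E[(e_n(x)-e_n(y))^2]\leq C|x-y|^2$. By Dudley's bound, $\E\|e_n\|_{z+[0,1]^d}\to0$ uniformly in $z\in\Z^d$. For fixed $\eps>0$ and large $n$, the Borell--TIS inequality (see \cite{AT} for both results) then gives
$$\P\big[\|e_n\|_{z+[0,1]^d}>\eps\big]\leq2\exp\big(-c\eps^2\log^2(n+|z|)\big).$$
This is summable over $z$ and $n$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

Call a bounded functional $F$ on $C(\R^d)$ \emph{$M$-Lipschitz on $D$}, where $D$ is a cube, if $|F(g)-F(g')|\leq M\|g-g'\|_D$. Part (a) below is a form of superconcentration \cite{Cha}, which was applied to percolation thresholds in \cite{MRV}. Part (b) is a variant of Muirhead's sprinkled decoupling inequality \cite{Mui}.

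\begin{lemma}\label{lem:gauss}
\begin{enumerate}[(a)]
\item Let $F$ be $M$-Lipschitz on a cube, let $y_1,\dots,y_n\in r\Z^d$ be distinct with $n\geq2$, and let $\bar F(g)\coloneqq\frac1n\sum_iF(g(\cdot+y_i))$. Then $\Var\bar F(f)\leq CM^2(1/r+1/\log n)$.
\item If $F_i$ is $M$-Lipschitz on $D_i$ for $1\leq i\leq n$, then
$$\E\big[e^{\sum_iF_i(f)}\big]\leq\exp\Big(\sum_{i<k}\frac{CM^2}{\dist(D_i,D_k)}\Big)\prod_i\E\big[e^{F_i(f)}\big].$$
\end{enumerate}
\end{lemma}

\begin{proof}
By interpolating $f$ on a fine grid and then mollifying, we may assume that each functional is a smooth function of finitely many values $f(x)$, with $\sum_x|\partial_xF|\leq M$.

(a) Take $M=1$. For each cube $Q=y+[0,r)^d$ with $y\in r\Z^d$, let $\mu_Q\coloneqq\sum_{x\in Q}|\partial_x\bar F|$. Then $\sum_Q\mu_Q\leq1$. Also $\E\mu_Q(f)\leq1/n$, by stationarity and because the cubes $Q-y_i$ are disjoint. Let $f^t\coloneqq tf+\sqrt{1-t^2}f'$, with $f'$ an independent copy of $f$. The Gaussian covariance identity reads
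$$\Var\bar F(f)=\int_0^1\sum_{x,y}\kappa(x-y)\,\E\big[\partial_x\bar F(f)\,\partial_y\bar F(f^t)\big]\,dt.$$
Pairs with $|x-y|\geq r$ contribute at most $C/r$. The other pairs lie in equal or touching cubes $Q,Q'$. By hypercontractivity,
$$\E[\mu_Q(f)\mu_{Q'}(f^t)]\leq\|\mu_Q\|_{L^{1+t}}\|\mu_{Q'}\|_{L^{1+t}}\leq(\E\mu_Q)^{\frac2{1+t}}+(\E\mu_{Q'})^{\frac2{1+t}}.$$
So these pairs contribute at most $C\int_0^1n^{-(1-t)/(1+t)}dt\leq C/\log n$.

(b) Let $g_i\coloneqq\sqrt tf+\sqrt{1-t}f_i'$, with independent copies $f_i'$, and let $Z(t)\coloneqq\E[e^{\sum_iF_i(g_i)}]$. Gaussian integration by parts gives
$$Z'(t)=\sum_{i<k}\sum_{x,y}\kappa(x-y)\,\E\big[\partial_xF_i(g_i)\,\partial_yF_k(g_k)\,e^{\sum_mF_m(g_m)}\big]\leq Z(t)\sum_{i<k}\frac{CM^2}{\dist(D_i,D_k)}.$$
Integrating over $t\in[0,1]$ proves the claim.
\end{proof}

The last lemma says that a likely event with a margin holds on a well connected set of boxes. Its proof uses the standard embedding of binary trees \cite{Szn}.

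\begin{lemma}\label{lem:coarse}
Fix $K\geq1$ and $\delta,\eps>0$. For $R$ in a sequence tending to infinity, let $\mathcal G_R\subset C(\R^d)$ be measurable. Suppose that, with probability tending to one, every $g$ with $\|g-f\|_{\Lambda_{2KR}}<\eps$ belongs to $\mathcal G_R$. Call $z\in\Z^d$ \emph{good} if $f(\cdot+\delta Rz)\in\mathcal G_R$, and \emph{bad} otherwise. Then, uniformly over cubes $\mathcal Z\subset\Z^d$ and $z,z'\in\mathcal Z$,
$$\P\big[z\text{ and }z'\text{ are joined by a nearest-neighbour path of good sites in }\mathcal Z\big]\to1.$$
\end{lemma}

\begin{proof}
In this proof distances in $\Z^d$ are $\ell^\infty$ distances, a set is $*$-connected if it is connected by steps of length one, and constants may depend on $K,\delta,\eps$. Let $L_k\coloneqq\lceil4K/\delta\rceil10^k$. Call $x\in L_k\Z^d$ \emph{$k$-crossed} if some $*$-connected set of bad sites has a point within distance $L_k$ of $x$ and a point at distance at least $3L_k$ from $x$.

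If $k\geq1$, such a set has points at distances exactly $L_k$ and $2L_k$ from $x$. Points of $L_{k-1}\Z^d$ nearest to these two are $(k-1)$-crossed and at least $9L_{k-1}$ apart. By induction, a $k$-crossed $x$ yields $2^k$ bad sites within distance $3L_k$ of $x$, indexed by the leaves of a binary tree. There are at most $C^{2^k}$ possible choices for them, and two leaves whose last common ancestor has height $i$ are at least $3L_{i-1}$ apart. In particular, for each leaf $z$,
$$\sum_{z'\neq z}\frac1{\dist(\delta Rz+\Lambda_{2KR},\,\delta Rz'+\Lambda_{2KR})}\leq\frac CR\sum_{i\geq1}\frac{2^i}{L_{i-1}}\leq\frac CR.$$

Define
$$F(g)\coloneqq\Big(1-\eps^{-1}\inf_{g'\notin\mathcal G_R}\|g-g'\|_{\Lambda_{2KR}}\Big)_+.$$
This functional is $\eps^{-1}$-Lipschitz, equals $1$ outside $\mathcal G_R$, and satisfies $\P[F(f)=0]\to1$. Markov's inequality and Lemma~\ref{lem:gauss}(b), applied to translates of $\lambda F$, give
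$$\P[x\text{ is }k\text{-crossed}]\leq p_R^{2^k},\qquad p_R\coloneqq\inf_{\lambda>0}Ce^{-\lambda+C\lambda^2/R}\,\E[e^{\lambda F(f)}],$$
and $p_R\to0$ as $R\to\infty$.

Call $z$ \emph{clean} if $\dist(z,\Gamma)>\diam\Gamma$ for every finite $*$-connected set $\Gamma$ of bad sites. If $z$ is not clean, then either there is a bad site within distance $L_1$ of $z$, or for some $k\geq0$ there is a $k$-crossed point within distance $2L_{k+2}$ of $z$. Hence $\P[z\text{ is clean}]\to1$, uniformly in $z$.

Suppose that $z,z'\in\mathcal Z$ are clean but not joined by good sites in $\mathcal Z$. By the $*$-connectedness of boundaries in a cube \cite[Lemma 2.1]{DP}, some $*$-connected set $\Gamma\subset\mathcal Z$ of bad sites separates them in $\mathcal Z$. Let $P$ be the smallest box containing $\Gamma$. Cleanness gives $z,z'\notin P$ and $\diam P<\diam\mathcal Z$. The latter implies that $\mathcal Z\setminus P$ is connected, a contradiction.
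\end{proof}

\section{Proof of uniqueness for unbounded components}\label{sec:unbounded}

For a continuous function $g$ and $x,y\in\R^d$, let
$$T_g(x,y)\coloneqq\sup\big\{\min\nolimits_\gamma g:~\gamma\text{ is a path from }x\text{ to }y\big\}.$$
Then $T_g(x,y)>a$ if and only if $x$ and $y$ lie in the same component of $\{g>a\}$. Moreover $|T_g-T_{g'}|\leq\|g-g'\|_{\R^d}$.

Given $a<b$ and $r>0$, call $z$ an \emph{$(a,b,r)$-bridge} of $g$ if there are two unbounded components of $\{g>b\}$ that are joined by a path in $\{g>a\}\cap B_r(z)$, but by no path in
$$\{g>b\}\cup\big(\{g>a\}\setminus B_r(z)\big).$$

\begin{lemma}\label{lem:bridge}
For all $a<b$ and $r>0$, almost surely the origin is not an $(a,b,r)$-bridge of $f$.
\end{lemma}

\begin{proof}
Form a multigraph whose vertices are the unbounded components of $\{f>b\}$ meeting $B_L$. For each bridge $z\in2r\Z^d\cap B_{L-r}$, add one edge between two components that witness it. The balls $B_r(z)$ are disjoint. If the edge of $z$ belonged to a cycle, the rest of the cycle would give a path that the definition forbids. So the multigraph is a forest and has no more edges than vertices.

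Each vertex contains a local maximum of $f|_{\partial B_L}$. By stationarity and \eqref{eq:KR},
$$\#(2r\Z^d\cap B_{L-r})\cdot\P[0\text{ is a bridge}]\leq CL^{d-1}.$$
Letting $L\to\infty$ proves the lemma.
\end{proof}

We can now state the gluing criterion. The shift $h$ in it is allowed to depend on $f$.

\begin{proposition}\label{prop:glue}
Almost surely, the following holds for all $\ell\in\R$ and all unbounded connected sets $\Gamma\ni x$ and $\Gamma'\ni y$ contained in $\{f\geq\ell\}$. If there is $h\in H$ such that $f+h\geq\ell$ on $\Gamma\cup\Gamma'$ and on some path from $x$ to $y$, then $T_f(x,y)\geq\ell$.
\end{proposition}

\begin{proof}
Let $H_0$ be a countable subset of $H$, dense for the uniform norm. By Lemma~\ref{lem:bridge} and the Cameron--Martin theorem, almost surely the origin is not an $(a,b,r)$-bridge of $f+k$ for any $k\in H_0$ and any rational $a,b,r$. We work on this event.

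Suppose that $T_f(x,y)=\ell-4\eps$ with $\eps>0$. The function $\psi(t)\coloneqq T_{f+th}(x,y)$ is continuous and $\psi(1)\geq\ell$. Let $t_2\in(0,1)$ be the first time at which $\psi=\ell-3\eps$, and choose $t_1\in(0,t_2)$ with $(t_2-t_1)\|h\|_{\R^d}<\eps$. Put $g_1\coloneqq f+t_1h$ and $m\coloneqq\psi(t_1)<\ell-3\eps$. Taking $k\in H_0$ close to $t_2h$, we obtain $g\coloneqq f+k$ with
$$\|g-g_1\|_{\R^d}<\eps\qquad\text{and}\qquad T_g(x,y)>m.$$
Choose rational numbers $a$ and $b$ with
$$m<a<\min\{T_g(x,y),\ell-3\eps\},\qquad \ell-2\eps<b<\ell-\eps.$$

As a convex combination of $f$ and $f+h$, the function $g_1$ is at least $\ell$ on $\Gamma\cup\Gamma'$. Hence $x$ and $y$ lie in unbounded components of $\{g>b\}$. For large $r$, they are joined in $\{g>a\}\cap B_r$. Since $g-g_1\in H$, for large $r$ we also have $|g-g_1|<a-m$ outside $B_r$. As $b-\eps>m$, it follows that
$$\{g>b\}\cup\big(\{g>a\}\setminus B_r\big)\subset\{g_1>m\}.$$
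No path joins $x$ to $y$ in $\{g_1>m\}$. So the origin is an $(a,b,r)$-bridge of $g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
We work on the almost sure events of Lemma~\ref{lem:modulation} and Proposition~\ref{prop:glue}. Let $\Gamma\ni x$ and $\Gamma'\ni y$ be the two components.

(i) Fix $\ell_1$ with $\ell'<\ell_1<\min\{\ell,0\}$. We have $(1-\phi_n)f\geq\min\{\ell,0\}$ on $\Gamma\cup\Gamma'$, and for large $n$ this function vanishes on the segment $[x,y]$. For large $n$, Proposition~\ref{prop:glue} therefore applies at level $\ell_1$ with $h=-h_n$.

(ii) Fix $\ell_1\in(\ell',\ell)$ and a path $\gamma$ from $x$ to $y$ in $\{f>0\}$. Choose $\lambda>0$ with $(1+\lambda)\min_\gamma f\geq\ell$. For large $n$, we have $(1+\lambda\phi_n)f\geq\ell$ on $\Gamma\cup\Gamma'\cup\gamma$. For large $n$, Proposition~\ref{prop:glue} therefore applies at level $\ell_1$ with $h=\lambda h_n$.

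(iii) Let $\gamma_1,\gamma_2\subset[-A,\infty)^d$ be the two rays, and let $u$ be as in Lemma~\ref{lem:evanescent}. The height $u\cdot\gamma_i(t)$ tends to infinity. Fix a height larger than those of both starting points. Let $x_i$ be the last point of $\gamma_i$ at this height, and let $\Gamma_i$ be the part of $\gamma_i$ from $x_i$ onwards. Since $d\geq3$, there is a unit vector $v$ orthogonal to both $u$ and $x_2-x_1$. Let $w$ be the function of Lemma~\ref{lem:evanescent} with $x_0=x_1$, and let $\gamma$ be the polygonal path
$$x_1\to x_1-u\to x_2-u\to x_2.$$

On $\Gamma_1\cup\Gamma_2$ we have $|w|\leq1$, whatever the value of $\lambda$. On $\gamma$ the cosine equals $1$, so $w>0$, and $w\to\infty$ as $\lambda\to\infty$, uniformly outside any neighbourhood of $\{x_1,x_2\}$. Fix $\eps>0$ with $\ell-2\eps>\ell'$. Near $x_1$ and $x_2$ we have $f\geq\ell-\eps$. Thus, for large $\lambda$,
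$$f+\eps w\geq\ell-\eps\quad\text{on }\Gamma_1\cup\Gamma_2\cup\gamma.$$
By Lemma~\ref{lem:evanescent}, some $h\in H$ satisfies $|h-\eps w|\leq\eps$ on $[-A-1,\infty)^d$. Proposition~\ref{prop:glue} now gives $T_f(x_1,x_2)\geq\ell-2\eps>\ell'$.
\end{proof}

At negative levels we will use a planar result. The restriction of $f$ to a plane is smooth, isotropic and non-degenerate, and its correlations decay polynomially. By \cite[Theorems 1.3 and 1.7]{MRV}, the following holds.
\begin{itemize}
\item[(P)] For every $\ell<0$, the intersection of $\{f>\ell\}$ with a fixed plane almost surely has an unbounded component. Along some sequence $R\to\infty$, it crosses a $2R\times R$ rectangle lengthwise with probability tending to one.
\end{itemize}
In particular, $\theta(\ell)>0$ for $\ell<0$.

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
By continuity of $\theta$ at $\ell$, almost surely every rational point in an unbounded component of $\{f>\ell\}$ also lies in an unbounded component of $\{f>\ell_1\}$ for some $\ell_1>\ell$. Since $\ell$ is a regular value, every unbounded component of $\{f\geq\ell\}$ therefore contains an unbounded component at a higher level. Uniqueness follows from Theorem~\ref{thm:merge}(i) and (ii), with $\ell$ in the role of $\ell'$. Existence for $\ell<0$ follows from (P).
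\end{proof}

\section{Proof of uniqueness for the giant component}\label{sec:giant}

Let $j\geq0$ and $K\geq1$ be integers. Give each component $\mathcal C$ of $\{g>\ell\}\cap\Lambda_{KR}$ the \emph{mass} $R^{-d}|\mathcal C\cap\Lambda_R|$, and let $S_j(g;\ell,K,R)\in[0,1]$ be the sum of the $j$ largest masses. This quantity is non-decreasing in $g$, $K$ and $j$, and non-increasing in $\ell$. Define
$$\vartheta(\ell)\coloneqq\liminf_{R\to\infty}\E[S_1(f;\ell,1,R)].$$

Call a sequence $R\to\infty$ \emph{regular} if $\E[S_j(f;\ell,K,R)]$ converges along it for all $j$, $K$ and $\ell$. By Helly's selection theorem, every sequence has a regular subsequence. Given a regular sequence, set
$$s_j(\ell)\coloneqq\sup_K\lim_R\E[S_j(f;\ell,K,R)].$$
Theorem~\ref{thm:giant} will follow from the next two propositions.

\begin{proposition}\label{prop:conc}
Fix a regular sequence, a continuity point $\ell$ of $s_j$, and $\eta>0$. For all small enough $\eps>0$ and all large enough $K$, with probability tending to one along the sequence,
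\begin{equation}\label{eq:conc}
s_j(\ell)-\eta\leq S_j(f;\ell+\eps,K,R)\leq S_j(f;\ell-\eps,2K,R)\leq s_j(\ell)+\eta.
\end{equation}
\end{proposition}

\begin{proof}
For $a\in\R$ and $K'\geq2$, the functional
$$F(g)\coloneqq\frac1\eps\int_a^{a+\eps}S_j(g;t,K',R)\,dt$$
is $\eps^{-1}$-Lipschitz on $\Lambda_{K'R}$. Indeed, it is monotone, and adding a constant to $g$ only shifts the interval of integration. Let $\bar F$ be the average of its translates by the points $y\in R^{1/4}\Z^d$ with $|y|\leq R^{1/2}$. By Lemma~\ref{lem:gauss}(a), $\bar F(f)-\E F(f)\to0$ in probability.

These translations change $\Lambda_R$ by a volume $o(R^d)$, and $\Lambda_{(K'-1)R}\subset y+\Lambda_{K'R}\subset\Lambda_{(K'+1)R}$. Hence, deterministically,
$$S_j(f;a+\eps,K'-1,R)-o(1)\leq\bar F(f)\leq S_j(f;a,K'+1,R)+o(1).$$
Choose $\eps_0>0$ and $K_0\geq2$ such that
$$s_j(\ell-2\eps_0)<s_j(\ell)+\eta,\qquad\lim_R\E[S_j(f;\ell+2\eps_0,K_0,R)]>s_j(\ell)-\eta.$$
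Let $\eps\leq\eps_0$ and $K>K_0$. The choice $(a,K')=(\ell+\eps,K-1)$ gives the lower bound in \eqref{eq:conc}, and the choice $(a,K')=(\ell-2\eps,2K+1)$ gives the upper bound.
\end{proof}

\begin{proposition}\label{prop:main}
For every regular sequence, every $j$ and all $\ell'<\ell$, we have $s_j(\ell)\leq\vartheta(\ell')$.
\end{proposition}

\begin{proof}
By lowering $\ell$ slightly, we may assume that every $s_i$ is continuous at $\ell$. Write $s_i$ for $s_i(\ell)$ and $\alpha_i\coloneqq s_i-s_{i-1}$. The sequence $(\alpha_i)$ is non-negative, non-increasing and summable. If $\alpha_j=0$, then $s_j=s_{j-1}$. If $\alpha_j>0$, then $\alpha_{j'}>\alpha_{j'+1}$ for some $j'\geq j$. So it suffices to treat indices $j$ with $\alpha_j>\alpha_{j+1}$.

Fix $0<\eta<(\alpha_j-\alpha_{j+1})/5$ and $\delta\leq\eta$ with $1/\delta\in\N$. Take $\eps$ and $K$ as in Proposition~\ref{prop:conc} for the three indices $j-1,j,j+1$. Let $\mathcal G_R$ be the set of functions $g$ such that
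$$s_i-\eta\leq S_i(g;\ell,K,R)\leq S_i(g;\ell,2K,R)\leq s_i+\eta\qquad\text{for }i\in\{j-1,j,j+1\}.$$
By \eqref{eq:conc}, Lemma~\ref{lem:coarse} applies. We fix $R$ so large that the probability in that lemma is always at least $1-\eta$. For $z\in\Z^d$, write $Q_z$, $D_z$ and $D_z^+$ for the translates of $\Lambda_R$, $\Lambda_{KR}$ and $\Lambda_{2KR}$ by $\delta Rz$.

\medskip
\emph{Step 1: following $j$ components from box to box.} Let $z$ be good and let $D$ be open with $D_z\subset D\subset D_z^+$. Let $m_1\geq m_2\geq\cdots$ be the masses in $Q_z$ of the components of $\{f>\ell\}\cap D$. By monotonicity, $|m_1+\cdots+m_i-s_i|\leq\eta$ for $i\in\{j-1,j,j+1\}$. Therefore
\begin{equation}\label{eq:gap}
m_j\geq\alpha_j-2\eta,\qquad m_{j+1}\leq\alpha_{j+1}+2\eta<\alpha_j-3\eta.
\end{equation}
Call the first $j$ components \emph{$(z,D)$-heavy}. When $D=D_z$, call them the \emph{heavy components of $z$}.

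By \eqref{eq:gap}, each heavy component of $z$ lies in a $(z,D)$-heavy one. No two lie in the same one, since otherwise
$$m_1+\cdots+m_{j-1}\geq s_j-\eta>s_{j-1}+\eta.$$
So inclusion is a bijection from the heavy components of $z$ to the $(z,D)$-heavy components.

Now let $z,z'$ be good nearest neighbours and take $D\coloneqq D_z\cup D_{z'}\subset D_z^+\cap D_{z'}^+$. The masses of any set in $Q_z$ and in $Q_{z'}$ differ by at most $\delta\leq\eta$. By \eqref{eq:gap}, the $(z,D)$-heavy and $(z',D)$-heavy components coincide. Hence every heavy component of either site is joined in $\{f>\ell\}\cap(D_z\cup D_{z'})$ to a heavy component of the other.

\medskip
\emph{Step 2: merging them.} Apply Lemma~\ref{lem:coarse} to opposite corners of $\{0,\dots,n\}^d$ and let $n\to\infty$. With probability at least $1-\eta$, an infinite self-avoiding path of good sites starts from $0$ and stays in $[0,\infty)^d$. Following this path with Step 1, we see that each heavy component of $0$ contains the starting point of a directed ray in $\{f>\ell\}$. By Theorem~\ref{thm:merge}(iii), all $j$ of them lie in one component of $\{f>\ell'\}$.

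Finitely many paths suffice to join them. So for all large $L$, with probability at least $1-2\eta$, the site $0$ is good and its heavy components lie in a single component $\mathcal C_L$ of $\{f>\ell'\}\cap\Lambda_L$. Off this event, set $\mathcal C_L\coloneqq\emptyset$.

\medskip
\emph{Step 3: counting volume.} The sites $z$ with $D_z\subset\Lambda_L$ form a cube $\mathcal Z$ with $(1+o(1))(L/\delta R)^d$ elements. Suppose that $\mathcal C_L\neq\emptyset$ and that $z$ is joined to $0$ by good sites in $\mathcal Z$. By Step 1, $\mathcal C_L$ then contains all heavy components of $z$, so $|\mathcal C_L\cap Q_z|\geq(s_j-\eta)R^d$. For each $z\in\mathcal Z$ this happens with probability at least $1-3\eta$. Every point lies in at most $\delta^{-d}$ of the cubes $Q_z$, and so
$$\vartheta(\ell')\geq\liminf_{L\to\infty}L^{-d}\,\E|\mathcal C_L|\geq(1-3\eta)(s_j-\eta).$$
Here $L$ ranges over all large reals, not only over the regular sequence. Letting $\eta\to0$ finishes the proof.
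\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Let $\vartheta$ be continuous at $\ell$, let $\eta>0$, and choose $\ell'<\ell$ with $\vartheta(\ell')\leq\vartheta(\ell)+\eta$. Given a regular sequence, take a continuity point $\ell_1\in(\ell',\ell)$ of $s_2$. By Propositions~\ref{prop:conc} and \ref{prop:main}, with probability tending to one along the sequence,
$$R^{-d}\big(V_1(\ell,R)+V_2(\ell,R)\big)=S_2(f;\ell,1,R)\leq s_2(\ell_1)+\eta\leq\vartheta(\ell)+2\eta.$$
Every sequence has a regular subsequence, so the left side is at most $\vartheta(\ell)+2\eta$ with probability tending to one as $R\to\infty$. On the other hand, $R^{-d}V_1\leq1$ and $\liminf R^{-d}\E V_1=\vartheta(\ell)$. Since $\eta$ is arbitrary, $R^{-d}V_1\to\vartheta(\ell)$ and $R^{-d}V_2\to0$ in probability.

It remains to identify $\vartheta$ at negative levels. For each $r$, the volume $V_1$ is at most $Cr^d$ plus the volume of the points of $\Lambda_R$ whose component in $\{f>\ell\}$ has diameter at least $r$. Hence $\vartheta\leq\theta$.

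Conversely, let $\ell'<\ell<0$ and let $U$ be the union of the unbounded components of $\{f>\ell\}$. Take a regular subsequence of the sequence in (P). Given $x,y\in\Lambda_R$, choose points $x=x^0,x^1,\dots,x^d=y$ of $\Lambda_R$ such that $x^{i-1}$ and $x^i$ lie in a common translate $P_i$ of a coordinate plane. Consider the following events, each required for all $i$.
\begin{itemize}
\item Both $B_r(x^{i-1})$ and $B_r(x^i)$ meet unbounded components of $\{f>\ell\}\cap P_i$.
\item The set $U\cap B_r(x^i)$ lies in one component of $\{f>\ell'\}\cap B_{r'}(x^i)$.
\item The set $\{f>\ell\}\cap P_i\cap\Lambda_{10R}$ contains a circuit surrounding $P_i\cap\Lambda_{2R}$.
\end{itemize}
The first has probability close to one for large $r$, by (P). So does the second for large $r'$, by Theorem~\ref{thm:merge}(i) and compactness. So does the third for large $R$, by (P), since a bounded number of rectangle crossings produce such a circuit. These bounds are uniform in $x$ and $y$.

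When the three events occur and $x,y\in U$, the points $x$ and $y$ are joined in $\{f>\ell'\}\cap\Lambda_{10R}$. So the set of pairs in $(U\cap\Lambda_R)^2$ that are not joined there has expected measure $o(R^{2d})$. With $\rho\coloneqq R^{-d}|U\cap\Lambda_R|$, this measure is at least $R^{2d}\rho\,(\rho-S_1(f;\ell',10,R))_+$. It follows that $s_1(\ell')\geq\E\rho=\theta(\ell)$. Proposition~\ref{prop:main} gives $\vartheta(\ell'')\geq\theta(\ell)$ for every $\ell''<\ell$, and continuity of $\vartheta$ at $\ell$ gives $\vartheta(\ell)\geq\theta(\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
Almost surely $\ell$ is a regular value. Each component $\Sigma$ of $\{f=\ell\}\cap\Lambda_R$ is then a smooth hypersurface, closed in $\Lambda_R$. It borders exactly one component $\Sigma^+$ of $\{f>\ell\}\cap\Lambda_R$ and one component $\Sigma^-$ of $\{f<\ell\}\cap\Lambda_R$. The pair $(\Sigma^+,\Sigma^-)$ determines $\Sigma$, because $\Sigma$ separates $\Sigma^+$ from $\Sigma^-$ in $\Lambda_R$ by the Jordan--Brouwer theorem \cite{Lim}.

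Call a unit cube \emph{$\rho$-smooth} if each of its points in $\{f=\ell\}$ lies on the boundary of an open ball of radius $\rho$ contained in $\{f>\ell\}$, and of another contained in $\{f<\ell\}$. By compactness, the probability that a given cube is $\rho$-smooth tends to one as $\rho\to0$. Given $\eta>0$, Markov's inequality provides $\rho\in(0,1)$ such that, for large $R$ and with probability at least $1-\eta$, all but $\delta R^d/2$ of the unit cubes meeting $\Lambda_R$ are $\rho$-smooth and at distance at least $2$ from $\partial\Lambda_R$.

On this event, every $\Sigma$ meeting more than $\delta R^d$ unit cubes satisfies $|\Sigma^\pm|\geq c\delta\rho^dR^d$. Apply Theorem~\ref{thm:giant} to $f$ at level $\ell$ and to $-f$ at level $-\ell$. With probability tending to one, at most one component of each sign is this large, so there is at most one such $\Sigma$. Letting $\eta\to0$ concludes the proof.
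\end{proof}

\end{document}
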